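\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\proofof}[1]{\noindent{\bf #1.}\ \ }
\newcommand{\done}{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}

\title{\bf A short proof of the Koltchinskii--Mendelson bound on the smallest singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an $N\times n$ matrix whose rows are independent copies of $X/\sqrt N$, where $X$ is an isotropic random vector in $\R^n$. Koltchinskii and Mendelson bounded the smallest singular value of $\Gamma$ from below, assuming only that the linear forms in $X$ have tails of order $u^{-2-\eta}$.

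We give a short, self-contained proof of their theorem for every $\eta>0$. It bounds the Laplace transform of $\lmin^2(\Gamma)$ directly, using the formula for the inverse of a rank-one perturbation and Jensen's inequality. The same argument yields their bound for vectors whose linear forms have equivalent $L_1$ and $L_2$ norms.
\end{abstract}

\section{Introduction}

A basic question about a tall random matrix is how much it can shrink a vector. We consider this question for matrices with independent rows. Throughout, $X$ is an isotropic random vector in $\R^n$, meaning that $\E\inr{X,t}^2=1$ for all $t\in S^{n-1}$. The vectors $X_1,\dots,X_N$ are independent copies of $X$, and
$$
\Gamma=\frac1{\sqrt N}\sum_{i=1}^N\inr{X_i,\cdot}e_i,
\qquad\text{so that}\qquad
\Gamma^T\Gamma=\frac1N\sum_{i=1}^N X_iX_i^T .
$$
The benchmark for the smallest singular value $\lmin(\Gamma)$ is due to Bai and Yin \cite{BY}. If the entries of $\sqrt N\,\Gamma$ are independent copies of a centred random variable with unit variance and finite fourth moment, and $n/N\to\beta\in(0,1)$, then $\lmin(\Gamma)\to1-\sqrt\beta$ almost surely.

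Srivastava and Vershynin \cite{SV} found that a nontrivial lower bound in expectation needs much less: $2+\eta$ moments of the linear forms are enough. Koltchinskii and Mendelson then reached the Bai--Yin order $\sqrt\beta$ for $\eta>2$, with high probability. Their hypothesis is that, for some $\eta>0$ and $L\ge1$,
\begin{equation}\label{eq:tail}
\PP\{|\inr{X,t}|>u\}\le Lu^{-2-\eta}\qquad\text{for all } t\in S^{n-1},\ u>0 .
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.3]{KM}}]\label{thm:KM}
Let $X$ be isotropic and satisfy \eqref{eq:tail}. Let $n/N\le\beta\le1$ and put $b=\log(e/\beta)$. Then, with positive constants $c_0,c_1,c_2$ that depend only on $\eta$ and $L$:
\begin{description}
\item{1.} If $\eta>2$, then $\PP\{\lmin(\Gamma)<1-c_2\sqrt\beta\}\le c_0\,b\exp(-c_1N\beta)$.
\item{2.} If $\eta=2$, then $\PP\{\lmin(\Gamma)<1-c_2\sqrt\beta\,b^{3/2}\}\le\exp(-c_1N\beta b)$.
\item{3.} If $0<\eta<2$, then $\PP\{\lmin(\Gamma)<1-c_2(\beta b)^{\eta/(2+\eta)}\}\le\exp(-c_1N\beta b)$.
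\end{description}
\end{Theorem}

In \cite{KM}, parts 2 and 3 are written with $\log(1/\beta)$ in place of $b$. For $\beta\le1/2$ the two versions are equivalent. Near $\beta=1$ the adjustment is necessary: for Gaussian $X$ and large $N$, the version with $\log(1/\beta)$ would put $\lmin(\Gamma)$ close to $1$, contradicting the Bai--Yin limit.

The proof in \cite{KM} applies VC theory and Talagrand's concentration inequality to dyadic level sets of the linear forms. Under a fourth moment assumption, which does not cover parts 2 and 3, Oliveira \cite{Ol} gave a PAC-Bayesian proof based on Gaussian smoothing and truncation; see also \cite{Zh}, and the Gaussian comparison method of \cite{Tr}.

The simplest proof we know for the whole range of $\eta$ is Yaskov's \cite{Y1}, which also improves the logarithmic factors (see \cite{Y2} for optimality). Like \cite{SV}, it uses the barrier method of Batson, Spielman and Srivastava \cite{BSS}. The rows are added one at a time, and after each of them a barrier lying below the spectrum is shifted by an explicit amount. The shift is shown to be admissible by means of two lemmas from \cite{SV} and a further computation. Its conditional mean and second moment are then estimated in terms of truncated moments of $X$, and a martingale inequality finishes the argument.

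The purpose of this note is to show that most of these steps can be dropped. We prove the following form of Theorem \ref{thm:KM}, whose rates are those of \cite{Y1}.

\begin{Theorem}\label{thm:main}
Let $X$ be isotropic and satisfy \eqref{eq:tail}, and let $n/N\le\beta\le1$. With probability at least $1-\exp(-N\beta)$,
$$
\lmin^2(\Gamma)\ge1-c\,\delta(\beta),
\qquad
\delta(\beta)=
\begin{cases}
\sqrt\beta, & \eta>2,\\
\sqrt{\beta\log(e/\beta)}, & \eta=2,\\
\beta^{\eta/(2+\eta)}, & 0<\eta<2,
\end{cases}
$$
where $c$ depends only on $\eta$ and $L$.
\end{Theorem}

The second main result of \cite{KM}, their Theorem 1.4, assumes no moments beyond the second. It follows from the same argument, with explicit constants.

\begin{Theorem}\label{thm:L1}
Let $X$ be isotropic, with $\E|\inr{X,t}|\ge1/L$ for all $t\in S^{n-1}$. If $N\ge24L^2n$, then with probability at least $1-\exp(-N/(12L^2))$,
$$
\lmin(\Gamma)\ge\frac1{\sqrt6\,L}.
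$$
\end{Theorem}

Instead of following a barrier, we follow the maximum, over all barriers, of the barrier minus a multiple of the trace of the resolvent. A maximum is bounded from below by any trial value, so after adding a row we may simply reuse the old barrier. There is no shift to construct or to justify. Moreover, a single application of Jensen's inequality controls the exponential moment of each increment, so neither truncation nor a separate variance estimate is needed.

This potential is not new. It is the dual form of the $\ell_{1/2}$-regularized eigenvalue of Allen-Zhu, Liao and Orecchia \cite{ALO}. It was used in discrepancy theory in \cite{PV,LWZ}, and \cite{LWZ} points out that it avoids shifting a barrier by hand. Summed over the rows, Lemma \ref{lem:update} below is a variant of the regret bounds in \cite[Theorem 3.2]{ALO} and \cite[Lemma 2.5]{ALSW}, which were obtained by mirror descent and which Lau and Zhou \cite{LZ} combined with martingale concentration to analyze a rounding algorithm. The convex function $w^2/(1+w)$ and the Cauchy--Schwarz step in Section \ref{sec:laplace} both appear in \cite{Y1}. Our contribution is to combine these ideas into a direct bound on the Laplace transform. All the steps are proved below. The argument is specific to linear forms, and does not give the results of \cite[Section 2]{KM} on general classes of functions.

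Finally, some notation. For a positive semidefinite matrix $A$, $\lmin(A)$ is its smallest eigenvalue, and $A-\ell$ stands for $A-\ell I$. We write $x\lesssim y$ if $x\le cy$ for a constant $c$ that depends only on $\eta$ and $L$.

\section{Two basic estimates}

The first estimate is deterministic and describes the effect of adding one row. The second is obtained by averaging over that row.

\subsection{A lower bound for a rank-one update}

For a positive semidefinite $n\times n$ matrix $A$, set
$$
\Phi(A)=\sup_{\ell<\lmin(A)}\bigl(\ell-n\tr(A-\ell)^{-1}\bigr).
$$
The supremum may be restricted to rational $\ell$, so $\Phi$ is measurable. By definition,
\begin{equation}\label{eq:ends}
\Phi(A)\le\lmin(A)
\qquad\text{and}\qquad
\Phi(0)=\sup_{\ell<0}\,(\ell+n^2/\ell)=-2n .
\end{equation}

\begin{Lemma}\label{lem:update}
For every positive semidefinite $A$ there are unit vectors $t_1,\dots,t_n$ and probability vectors $(p_j)_{j=1}^n$, $(q_j)_{j=1}^n$ such that, for all $y\in\R^n$,
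$$
\Phi(A+yy^T)\ge\Phi(A)+\frac{U}{1+V},
$$
where $U=\sum_jp_j\inr{y,t_j}^2$ and $V=\sum_jq_j\inr{y,t_j}^2$.
\end{Lemma}

\proofof{Proof}
The function $\ell\mapsto\ell-n\tr(A-\ell)^{-1}$ tends to $-\infty$ at both ends of $(-\infty,\lmin(A))$, so it attains its maximum at some point $\ell$. Put $R=(A-\ell)^{-1}$, and let $r_j>0$ and $t_j$ be its eigenvalues and orthonormal eigenvectors. The derivative vanishes at $\ell$, which means that $n\sum_jr_j^2=1$. By the Cauchy--Schwarz inequality, $\tr R=\sum_jr_j\le1$. Take $p_j=nr_j^2$ and $q_j=r_j/\tr R$. Then $ny^TR^2y=U$ and $y^TRy\le V$.

Since $\ell<\lmin(A)\le\lmin(A+yy^T)$, the same $\ell$ is admissible in the definition of $\Phi(A+yy^T)$. The Sherman--Morrison formula
$$
(A+yy^T-\ell)^{-1}=R-\frac{Ryy^TR}{1+y^TRy}
$$
therefore gives
$$
\Phi(A+yy^T)\ge\ell-n\tr R+\frac{ny^TR^2y}{1+y^TRy}\ge\Phi(A)+\frac U{1+V}.
$$
\done

\subsection{A bound on the Laplace transform}\label{sec:laplace}

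The function
$$
h(w)=\frac{w^2}{1+w}=w-1+\frac1{1+w}
$$
is convex on $[0,\infty)$. Set
$$
H(r)=\sup_{t\in S^{n-1}}\E\,h\bigl(r\inr{X,t}^2\bigr)
\qquad\text{and}\qquad
\alpha=\inf_{t\in S^{n-1}}\E|\inr{X,t}| .
$$
The first quantity will be used for Theorem \ref{thm:main}, and the second for Theorem \ref{thm:L1}.

\begin{Theorem}\label{thm:laplace}
Let $X$ be isotropic, let $s>0$, and put
$$
\rho=\max\Bigl\{s-H(2s),\ \frac{\alpha^2s}{1+2s}\Bigr\}.
$$
Then $\E\exp\bigl(-sN\lmin^2(\Gamma)\bigr)\le\exp(2n-N\rho)$. In particular, for every $u>0$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:master}
\lmin^2(\Gamma)\ge\frac1s\Bigl(\rho-\frac{2n+u}N\Bigr).
\end{equation}
\end{Theorem}

\proofof{Proof}
Fix $A$, apply Lemma \ref{lem:update} with $y=\sqrt s\,X$, and put $W=U+V$. By isotropy, $\E U=s$ and $\E W=2s$. Since $e^{-x}\le1/(1+x)$ for $x\ge0$,
\begin{equation}\label{eq:step}
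e^{\Phi(A)-\Phi(A+sXX^T)}\le\frac{1+V}{1+W}=1-\frac U{1+W}.
\end{equation}
Now $U/(1+W)=U-UW/(1+W)\ge U-h(W)$, and $W$ is a convex combination of the variables $2s\inr{X,t_j}^2$, with weights $(p_j+q_j)/2$. By Jensen's inequality,
$$
\E\frac U{1+W}\ge s-H(2s).
$$
Also, $\sqrt U\ge\sqrt s\sum_jp_j|\inr{X,t_j}|$ by concavity, so the Cauchy--Schwarz inequality gives
$$
\E\frac U{1+W}\ge\frac{(\E\sqrt U)^2}{\E(1+W)}\ge\frac{\alpha^2s}{1+2s}.
$$
Thus the expectation of \eqref{eq:step} is at most $1-\rho\le e^{-\rho}$, whatever $A$ is.

Let $A_0=0$ and $A_k=s\sum_{i\le k}X_iX_i^T$. Since $X_k$ is independent of $A_{k-1}$, it follows that $\E e^{-\Phi(A_k)}\le e^{-\rho}\,\E e^{-\Phi(A_{k-1})}$. Hence, by \eqref{eq:ends},
$$
\E e^{-\lmin(A_N)}\le\E e^{-\Phi(A_N)}\le e^{2n-N\rho}.
$$
As $\lmin(A_N)=sN\lmin^2(\Gamma)$, this is the first claim, and \eqref{eq:master} follows by Markov's inequality.
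\done

\section{Lower bounds on the smallest singular value}

It remains to estimate a one-dimensional integral and to choose $s$.

\medskip
\proofof{Proof of Theorem \ref{thm:main}}
Let $0<r\le1$. By \eqref{eq:master} with $s=r/2$ and $u=N\beta$, with probability at least $1-\exp(-N\beta)$,
\begin{equation}\label{eq:choice}
\lmin^2(\Gamma)\ge1-\frac{2H(r)+6\beta}r .
\end{equation}
For $t\in S^{n-1}$ we have
$$
\E\,h(r\inr{X,t}^2)=\int_0^\infty h'(w)\,\PP\{r\inr{X,t}^2>w\}\,dw .
$$
Here $h'(w)=1-(1+w)^{-2}\le\min\{2w,1\}$, and by \eqref{eq:tail} the probability is at most $\min\{1,L(r/w)^{1+\eta/2}\}$. Splitting the integral at $r$ and at $1$,
$$
H(r)\le r^2+2Lr^{1+\eta/2}\Bigl(\int_r^1w^{-\eta/2}\,dw+\frac1\eta\Bigr)
\lesssim
\begin{cases}
r^2, & \eta>2,\\
r^2\log(e/r), & \eta=2,\\
r^{1+\eta/2}, & 0<\eta<2.
\end{cases}
$$
Take $r=\beta/\delta(\beta)$, which in the three cases equals $\sqrt\beta$, $\sqrt{\beta/\log(e/\beta)}$ and $\beta^{2/(2+\eta)}$. Since $\beta\log(e/\beta)\le1$, in each case $\beta\le r\le1$, and therefore $H(r)\lesssim\beta$. The error term in \eqref{eq:choice} is then $\lesssim\beta/r=\delta(\beta)$.
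\done

\proofof{Proof of Theorem \ref{thm:KM}}
Since $x\ge\min\{1,x^2\}$ for $x\ge0$, the bound in Theorem \ref{thm:main} holds for $\lmin(\Gamma)$ as well. This gives part 1. For parts 2 and 3, apply it with $\beta b\in[\beta,1]$ in place of $\beta$. The exceptional probability is at most $\exp(-N\beta b)$. If $\eta=2$ then $\delta(\beta b)\le\sqrt\beta\,b\le\sqrt\beta\,b^{3/2}$, and if $\eta<2$ then $\delta(\beta b)=(\beta b)^{\eta/(2+\eta)}$.
\done

\proofof{Proof of Theorem \ref{thm:L1}}
Use \eqref{eq:master} with $s=1$ and $u=N/(12L^2)$. Then $\rho\ge1/(3L^2)$ and $(2n+u)/N\le1/(6L^2)$, so $\lmin^2(\Gamma)\ge1/(6L^2)$.
\done

\begin{Remark}
Theorem \ref{thm:L1} extends to vectors that are not isotropic. Suppose that $\Sigma=\E XX^T$ is finite and that $0<a\le\|\inr{X,t}\|_{L_2}\le B\|\inr{X,t}\|_{L_1}$ for all $t\in S^{n-1}$. The vector $\Sigma^{-1/2}X$ satisfies the assumptions of Theorem \ref{thm:L1} with $L=B$, and $\lmin(\Gamma)\ge a\,\lmin(\Gamma\Sigma^{-1/2})$. Hence, for $N\ge24B^2n$, one has $\lmin(\Gamma)\ge a/(\sqrt6\,B)$ with probability at least $1-\exp(-N/(12B^2))$. This contains \cite[Theorem 3.1]{KM}, with the probability $1-\exp(-cN/B^4)$ obtained in its proof.
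\end{Remark}

\end{document}
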